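# Online k-Means with an Optimal Number of Centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liberty, Sriharsha and Sviridenko gave an online k-means algorithm with approximation ratio O(log n) that opens O(k log n · log γn) centers, where γ is the aspect ratio. Later work made the ratio constant but kept both logarithms. For every fixed α > 2, we give a fully online α-approximation that opens O(k + k log_α(γn/k)) centers and stores only O(k) points. For k ≥ 2 this number of centers is optimal, and for α ≥ 6 it is optimal up to an absolute constant in all of k, n, γ and α. The threshold 2 is optimal for algorithms that choose input points as centers.

## 1. The problem and the results

Points x₁,…,xₙ of a Euclidean space arrive one at a time, with n ≥ k. The stream is arbitrary but fixed in advance, and points may repeat. When x_t arrives, the algorithm either opens a center at x_t or assigns x_t to a previously opened center and pays the squared distance. Decisions are irrevocable. This is the model of [LSS]. We use the following notation.

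- W is the total payment, and N is the number of centers ever opened.
- S\* is an optimal set of k centers, placed anywhere in the space, and W\* = Σ_t d(x_t,S\*)².
- γ is the ratio of the largest to the smallest nonzero distance between input points (γ = 1 if all points coincide).
- w\* is half the smallest squared distance among the first k+1 distinct points. Two of these points share an optimal center, so w\* ≤ W\*.

The k-means cost of the resulting partition is at most W. Logarithms are base 2 unless indicated.

### Previous results

The fully online algorithm of Liberty, Sriharsha and Sviridenko [LSS] achieves

$$\mathbb E W=O(W^*\log n),\qquad \mathbb E N=O\big(k\log n\,\log(W^*/w^*)\big)=O(k\log n\,\log \gamma n).$$

Their ratio becomes O(1) if n and a lower bound on W\* are supplied.

Bhaskara and Ruwanpathirana [BR] improved the logarithmic ratio to a constant, with O(k log² n) centers for polynomially bounded γ (see the comparison in [HMS, Table 1]). To my knowledge this is the best previous bound in this model.

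Known lower bounds, proved in closely related models, have a single logarithm. They are Ω(k log(n/k)) for a constant ratio [LV, Mos].

Other work changes the model.

- Streaming sketches hold O(k log n) centers at a time, but merge and replace them [BMORST].
- The algorithm of [BIMD] deletes centers and holds O(k log⁶ n) at a time.
- The algorithm of [HMS] assumes random order.
- The algorithm of [BM] measures cost only at the end. It has ratio O(k³), and its center count depends on an instance parameter other than γ.

### New results

**Theorem 1.** Let k ≥ 1 and α > 2. Put ε = min{1,(α−2)/4} and c_α = ε⁻⁴ log(2/ε), so that c_α = 1 for α ≥ 6. There is a randomized online algorithm, given only k and α, with the following guarantees on every stream.

- **(a)** E W ≤ αW\*.
- **(b)** In every execution, N = O(c_α k (1 + log_α(γn/k))).
- **(c)** If there are more than k distinct points, then E N = O(c_α k (1 + log_α(n/k) + log_α(W\*/w\*))).
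- **(d)** It stores O(c_α k) points and numbers, and uses O(c_α k) amortized distance evaluations per arrival.

All hidden constants are absolute. The algorithm does not know n, so the guarantees apply to every prefix of the stream.

The product of logarithms in [LSS] thus becomes a sum. For γ = poly(n) and fixed ε > 0, the comparison is:

| | Ratio | Centers |
|---|---|---|
| [LSS] | O(log n) | O(k log² n) |
| [BR] | O(1) | O(k log² n) |
| Theorem 1 | 2+ε | O(k log n) |
| Theorem 1 | log n | O(k log n / log log n) |

**Theorem 2.** Let n ≥ k ≥ 2 and γ ≥ 1. Suppose a randomized online algorithm has E W ≤ αW\* on all streams in ℝⁿ of length at most n and aspect ratio at most γ.

- **(a)** If α ≥ 2, then E N = Ω(min{n, k(1 + log_α(γn/k))}) on one of these streams. This holds even with unlimited memory and with centers allowed anywhere in ℝⁿ.
- **(b)** If α < 2 and centers are input points, then E N ≥ (1−α/2)n on one of these streams.

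Theorem 1 is the main contribution. Theorem 2 adapts the geometric-growth constructions of [LV, Mos] to track all the parameters.

### Ideas and their origins

As in [LSS], we use Meyerson's rule [Mey]: open a center with probability equal to its squared distance divided by a price. The new ingredient is how the price is set. We keep O(k) sampled centers with inverse-probability weights, and read off a price that these centers certify to be affordable. The price can fall as well as rise.

After each use we halve the weights, so that no sample is charged too often. This is reminiscent of the shrinking step in the Misra–Gries and Frequent Directions sketches.

To count centers, we show that a "volume" of the stored set grows geometrically. The volume is defined through spanning trees. It plays the role of the determinant in online row sampling [CMP].

## 2. The basic algorithm

Sections 2–4 hold in any metric space. Fix M ≥ 2¹², and put

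$$\mu=M/2^{11}\ge2,\qquad \tau_t=\Big(\frac{k}{k+t}\Big)^2 .$$

Note that τ_t < 1 and Σ_{t≥1} τ_t ≤ k.

The algorithm keeps a set A of *active* centers with positive weights w(·). A center that leaves A still counts in N and keeps its assigned points. It receives no further points.

**Initialization.** Open the first k+1 distinct points and put them in A with weight 1. Repeated points are assigned at zero cost. Then start round 0 with price f₀ = w\*/k.

**Arrival of x_t in round r.** Let D_t = d(x_t,A)², and set

$$p_t=\begin{cases}\min\{1,D_t/f_r\}&\text{if }D_t\ge\tau_tf_r,\\ 0&\text{otherwise.}\end{cases}$$

With probability p_t, open x_t and add it to A with weight 1/p_t. Otherwise assign x_t to its nearest active center. If now |A| = 4k, prune.

**Pruning at the end of round r.**

1. List A in order of nonincreasing weight.
2. Give the first point score ∞. Give every other point y the score w(y)·d(y, {points listed before y})².
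3. Keep the 2k points of highest score. Let λ_{r+1} be the smallest score kept.
4. Halve the weights of the kept points, and start round r+1 with price f_{r+1} = Mλ_{r+1}.

Ties are broken arbitrarily. Active points are always distinct, so all prices are positive and finite.

The algorithm stores at most 4k points. A pruning takes O(k²) distance evaluations and O(k) working space, and occurs at most once per 2k arrivals.

If there are at most k distinct points, then W = 0 and N ≤ k. We assume from now on that initialization finishes.

Let R be the number of prunings. For 1 ≤ r ≤ R, let P_r be the weighted active set just before the r-th pruning. Let Q_r ⊂ P_r be the kept set, with its weights *before* halving. Put

$$F=k\sum_{r=0}^Rf_r,\qquad \nu=1+n/k.$$

By the definition of p_t, a center x_t opened in round r has an initial weight w satisfying

$$1\le w\le\nu^2,\qquad wD_t\ge f_r. \tag{1}$$

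## 3. The cost

**Lemma 3.** E F ≤ 9MW\*.

*Proof.* Call y ∈ Q_r *cheap* if w(y)d(y,S\*)² < λ_r/4. Suppose two cheap points y′ and y have the same nearest center c ∈ S\*, with y′ listed before y. Then w(y′) ≥ w(y), and y has score at least λ_r. Hence

$$\sqrt{\lambda_r}\le\sqrt{w(y)}\,d(y,y')\le\sqrt{w(y)}\,d(y,c)+\sqrt{w(y')}\,d(y',c)<\sqrt{\lambda_r},$$

a contradiction. So at most k of the 2k points of Q_r are cheap, and

$$k\lambda_r/4\le\sum_{y\in Q_r}w(y)\,d(y,S^*)^2. \tag{2}$$

Let Z be the sum, over all opened centers y, of the initial weight of y times d(y,S\*)². An arrival opened with probability p > 0 gets weight 1/p. Its conditional expected contribution to Z is therefore at most d(x_t,S\*)², and E Z ≤ W\*.

A center's weight is halved after each appearance in (2). Summing (2) over r gives kΣ_r λ_r/4 ≤ 2Z. Thus F ≤ w\* + 8MZ, and E F ≤ (1+8M)W\*. ∎

**Lemma 4.** Condition on any history after initialization, and let f be the current price. The expected payment for the remaining arrivals of the current round is at most 5kf. Consequently,

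$$\mathbb E W\le5\,\mathbb E F\le45MW^*.$$

*Proof.* Given the past, the expected payment for x_t is (1−p_t)D_t. This is zero if p_t = 1, at most p_t f if 0 < p_t < 1, and at most τ_t f if p_t = 0.

The expected sum of p_t over the rest of the round equals the expected number of further openings in the round, which is at most 4k. Also Στ_t ≤ k. This proves the first claim. For the second, apply the first at the start of each round, sum over rounds, and use Lemma 3. ∎

## 4. The number of centers

For a finite set U of distinct points, let T(U) be the minimum, over spanning trees on U, of the *product* of the edge lengths. For a weighted set, define its volume by

$$V(U)=T(U)^2\prod_{u\in U}w(u).$$

The next lemma is a multiplicative form of the classical analysis of the greedy online Steiner tree [IW].

**Lemma 5.** Let u₁,…,u_m be any ordering of U, and let ρ_j = d(u_j,{u₁,…,u_{j−1}}) for j ≥ 2. Then

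$$T(U)\le\prod_{j=2}^m\rho_j\le(2e)^{m-1}T(U).$$

*Proof.* Joining each point to its nearest predecessor gives a spanning tree. This proves the first inequality.

For the second, take a tree attaining T(U), with edge lengths ℓ₁,…,ℓ_{m−1}. Fix s > 0. Mark u₁ and every u_j with ρ_j > s. The marked points are pairwise more than s apart.

Delete the tree edges of length at least s/2. If b edges are deleted, b+1 components remain. A component with q ≥ 2 marked points has total length at least qs/2, because a closed walk using each of its edges twice visits all q points. So every component contains at most 1 + 2(its length)/s marked points. Summing over components and subtracting 1 gives

$$\#\{j\ge2:\rho_j>s\}\le\sum_{i=1}^{m-1}\min\{1,2\ell_i/s\}.$$

Choose s₀ > 0 smaller than all distances in U, and integrate against ds/s over [s₀,∞). This gives

$$\sum_{j=2}^m\ln\frac{\rho_j}{s_0}\le\sum_{i=1}^{m-1}\Big(\ln\frac{2\ell_i}{s_0}+1\Big).$$

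Both sums have m−1 terms, so s₀ cancels. Exponentiating finishes the proof. ∎

Fix an execution and let φ = max_{0≤r≤R} f_r. The truncated distance d̄ = min{d,√φ} is also a metric. Write V̄ for volume computed with d̄. The truncation is used only in the analysis.

**Lemma 6.** For 1 ≤ r < R, we have V(P_{r+1}) ≥ μ^{2k}V(P_r). The same holds for V̄.

*Proof.* We first bound the volume lost in pruning. Take an optimal tree on Q_r, and join each discarded point to its nearest predecessor in the weight-ordered list. The first point of the list is kept, so following these edges from any discarded point leads to Q_r. The result is a spanning tree on P_r. Each of the 2k discarded points has score at most λ_r, so

$$V(P_r)\le\lambda_r^{2k}\,V(Q_r). \tag{3}$$

Next we bound the volume gained in round r. The set P_{r+1} consists of Q_r with halved weights, together with the 2k centers opened in round r. Order Q_r arbitrarily, followed by the new centers in order of arrival.

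Apply the first inequality of Lemma 5 to Q_r and the second to P_{r+1}. By (1), each new center's weight times its squared distance to its predecessors is at least f_r = Mλ_r. Therefore

$$V(P_{r+1})\ge(2e)^{-8k}\,2^{-2k}\,(M\lambda_r)^{2k}\,V(Q_r). \tag{4}$$

Since 2(2e)⁴ < 2¹¹, inequalities (3) and (4) prove the claim for V.

For V̄, inequality (3) still holds because d̄ ≤ d. Inequality (4) still holds because w·min{D_t,φ} ≥ f_r, by (1) and φ ≥ f_r. ∎

**Lemma 7.** In every execution, N ≤ 4k + 2kR and

$$R\le1+\frac{4\log(\nu\gamma)}{\log\mu}.$$

Moreover,

$$\mathbb E R\le1+\frac{4\log\nu+2\log(270MW^*/w^*)}{\log\mu}.$$

*Proof.* At most 4k centers are opened through the end of round 0, and at most 2k in each later round. This bounds N.

Suppose R ≥ 1. Let δ and Δ be the smallest and largest nonzero input distances. All weights in P₁ are at least 1, and no weight ever exceeds ν². Hence

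$$V(P_1)\ge\delta^{2(4k-1)},\qquad V(P_R)\le\nu^{8k}\Delta^{2(4k-1)}.$$

Lemma 6 gives μ^{2k(R−1)} ≤ (νγ)^{8k}, which is the first bound on R.

For the second bound, order P₁ by arrival. For every point after the first, its weight times its squared d̄-distance to its predecessors is at least f₀. For the initial centers this follows from the definition of w\*. For the others it follows from (1). Using Lemma 5 for P₁, and d̄² ≤ φ for P_R, we get

$$\bar V(P_1)\ge\big(f_0/(2e)^2\big)^{4k-1},\qquad \bar V(P_R)\le\nu^{8k}\varphi^{4k-1}.$$

We have (2e)² < 30 and 1 ≤ φ/f₀ ≤ F/w\*. Lemma 6 therefore yields

$$R\le1+\frac{4\log\nu+2\log(30F/w^*)}{\log\mu}.$$

Both pathwise bounds on R also hold when R = 0. Jensen's inequality and Lemma 3 complete the proof. ∎

**Proof of Theorem 1 for α ≥ 45·2¹².** Take M = α/45. Lemma 4 gives (a). Since log μ, log M and log α agree up to absolute factors, and ν ≤ 2n/k, Lemma 7 gives (b) and (c). Part (d) was noted in Section 2. ∎

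## 5. Reducing the ratio to 2+ε

We now add a second layer of sampling, at a lower price, within each round. Its analysis rests on a Euclidean packing lemma whose bound does not depend on the dimension or the aspect ratio.

For ε, η ∈ (0,1], put

$$\sigma=\frac{\varepsilon}{40},\qquad H=\frac{10}{\varepsilon}\Big(1+\log_{1+\sigma}\frac{4}{\sigma\sqrt\eta}\Big).$$

**Lemma 8.** Let U be a finite subset of a Euclidean space. Suppose points y₁,…,y_m and positive numbers r₁,…,r_m satisfy, for every j:

1. d(y_i,y_j) ≥ r_j for all i < j;
2. some c_j ∈ U has d(y_j,c_j)² ≤ r_j²/(2+ε);
3. some a_j ∈ U has r_j ≤ d(y_j,a_j) ≤ r_j/√η.

Then m ≤ H|U|.

*Proof.* Order U by farthest-first traversal [Gon]. Let h(u) be the distance from u to its predecessors, with h = ∞ for the first point. We use two standard properties.

- For s > 0, every point of U is within distance s of {u : h(u) > s}. Indeed, this set is a prefix of the order, and the next point, if any, is the one farthest from it.
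- Of two distinct points of U, the later one has h at most their distance.

For each integer power ρ of 1+σ, let J_ρ = {j : ρ ≤ r_j < (1+σ)ρ}. Call u ∈ U *ρ-critical* if

$$\sigma\rho<h(u)\le4\rho/\sqrt\eta,$$

and let n_ρ be the number of ρ-critical points. Each point is critical for at most 1 + log_{1+σ}(4/(σ√η)) values of ρ. It therefore suffices to prove |J_ρ| ≤ 10n_ρ/ε.

*Rounding.* Fix ρ. For j ∈ J_ρ, choose u_j and v_j in {u : h(u) > σρ}, within distance σρ of c_j and a_j respectively. Then

$$d(y_j,u_j)^2\le\frac{(1+3\sigma)^2\rho^2}{2+\varepsilon}\le\frac{\rho^2}{2+\varepsilon/2}. \tag{5}$$

The first inequality uses √(2+ε) < 2. The second uses (1+3σ)² ≤ 1+ε/5 ≤ (2+ε)/(2+ε/2).

On the other hand, d(y_j,v_j) ≥ (1−σ)ρ > ρ/√2, so u_j ≠ v_j. Also,

$$d(u_j,v_j)\le\rho/\sqrt2+(1+\sigma)\rho/\sqrt\eta+\sigma\rho\le2\rho/\sqrt\eta. \tag{6}$$

*The points u_j take at most 2n_ρ values.* At most n_ρ of the values are critical. If u_j is not critical, then h(u_j) > 4ρ/√η. By (6), v_j must then be the later of the two points, and v_j is critical. Two distinct noncritical values u_i, u_j are more than 4ρ/√η apart, so (6) forces v_i ≠ v_j. Hence there are at most n_ρ noncritical values.

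*Each value is taken at most 5/ε times.* Suppose q indices of J_ρ have u_j = u. Their points are pairwise at least ρ apart, by condition 1. Summing over these indices and using (5),

$$\binom q2\rho^2\le\sum_{i<j}\|y_i-y_j\|^2\le q\sum_j\|y_j-u\|^2\le\frac{q^2\rho^2}{2+\varepsilon/2}.$$

Thus q ≤ 1 + 4/ε ≤ 5/ε.

The last two claims give |J_ρ| ≤ 10n_ρ/ε. ∎

### The refined algorithm

Let ε be as in Theorem 1, and set

$$M=2^{12},\qquad\eta=\frac{\varepsilon}{45M},\qquad L=\frac H\eta,\qquad K=\Big\lceil\frac{5kL}{\eta}\Big\rceil.$$

Then H = O(ε⁻² log(2/ε)) and K = O(c_α k).

Simulate the basic algorithm with its own random coins, and open every center that it opens. Let b_t be its actual payment for x_t. Keep a separate set B of *extra* centers, which is emptied at each pruning. The simulation never sees B.

After simulating the arrival of x_t, proceed as follows.

- If b_t = 0 or |B| = K, follow the basic algorithm's decision.
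- Otherwise let r be the current round, and put s_t = min{b_t, d(x_t,B)²} and q_t = min{1, Ls_t/f_r}, where d(x_t,∅) = ∞. With probability q_t, open x_t and add it to B. If it is not opened, assign it to a center attaining s_t.

**Lemma 9.** The refined algorithm has E W ≤ (2+4ε)W\*.

*Proof.* By Lemma 4 and the choice of η,

$$\eta\,\mathbb E\sum_tb_t\le\varepsilon W^*. \tag{7}$$

Arrivals with b_t = 0 cost nothing. We divide the others into three types. The type of x_t is determined before its extra coin is tossed.

*Late arrivals: |B| = K when x_t arrives.* Let N_r be the number of extra centers opened in round r. Since f_r q_t ≤ Lb_t whenever an extra coin is tossed,

$$\mathbb E\sum_rf_rN_r\le L\,\mathbb E\sum_tb_t.$$

Condition on the history up to the moment when B fills in round r. The simulation's future coins are independent of this history. By Lemma 4, the late arrivals of that round cost at most 5kf_r in expectation. The expected cost of all late arrivals is therefore at most

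$$\mathbb E\sum_r5kf_r\mathbf 1[N_r=K]\le\frac{5k}K\,\mathbb E\sum_rf_rN_r\le\frac{5kL}K\,\mathbb E\sum_tb_t\le\varepsilon W^*.$$

*Good arrivals: not late, and either s_t ≤ (2+ε)d(x_t,S\*)² or s_t ≤ ηb_t.* Each pays at most s_t. By (7), their expected total cost is at most (2+2ε)W\*.

*Bad arrivals: all the rest.* Fix a round. Let U consist of S\* and all basic centers that are active during that round, so |U| ≤ 5k. Apply Lemma 8 to the bad arrivals that are opened in this round, in order of arrival, with radii √s_t.

- Condition 1 holds because the earlier ones belong to B.
- Condition 2 holds because s_t > (2+ε)d(x_t,S\*)².
- Condition 3 holds for the center chosen by the basic algorithm, because s_t ≤ b_t < s_t/η.

Hence at most 5kH bad arrivals are opened in each round.

A bad arrival in round r has conditional expected payment (1−q_t)s_t ≤ q_t f_r/L. This is f_r/L times its probability of being opened. By Lemma 3, the expected cost of all bad arrivals is at most

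$$\mathbb E\sum_r\frac{f_r}L\cdot5kH=5\eta\,\mathbb EF\le\varepsilon W^*.$$

Adding the three bounds proves the lemma. ∎

**Proof of Theorem 1 for 2 < α < 45·2¹².** Lemma 9 gives (a), since 2+4ε ≤ α. The refined algorithm opens at most 4k + 2kR + K(R+1) centers. Here μ = 2 and log α = Θ(1), so Lemma 7 gives (b) and (c). Since |B| ≤ K, part (d) follows as well. ∎

## 6. Proof of Theorem 2

**(a)** Let m = k−1 and G = ⌈8α⌉. Take orthonormal vectors e_{i,j}, for levels i = 0,…,h−1 and j = 1,…,m. We use two streams, each presented level by level.

- In Stream I, level i consists of Gⁱ copies of each e_{i,j}.
- In Stream II, level i consists of one copy of each G^{i/2}e_{i,j}.

Consider the prefix of either stream that ends with level i. Placing centers at the origin and at the m vectors of level i shows that its optimal cost is at most

$$m\sum_{i'<i}G^{i'}\le2mG^{i-1}.$$

So the algorithm's expected cost on this prefix is at most 2αmG^{i−1} ≤ mGⁱ/4.

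Call a level-i vector x *covered* if, by the end of level i, a center lies in the open ball of radius ‖x‖/√2 around x. An uncovered vector costs at least Gⁱ/2, counting all its copies. Hence at least m/2 vectors of each level are covered in expectation.

The balls are pairwise disjoint, because orthogonal vectors satisfy ‖x−y‖ ≥ (‖x‖+‖y‖)/√2. Therefore E N ≥ mh/2.

It remains to choose h for each stream.

- Stream I has aspect ratio 1. Take the largest h with mΣ_{i<h}Gⁱ ≤ n. Then h ≥ 1 and mG^{h+1} > n, so h ≥ max{1, ½ log_G(n/k)}.
- Stream II has length mh and aspect ratio at most G^{(h−1)/2}. Take h = min{⌊n/m⌋, 1+⌊2 log_G γ⌋}.

In both cases mh ≤ n, so the vectors fit in ℝⁿ. Since m ≥ k/2 and log G = Θ(log α), the larger of the two resulting bounds proves (a).

**(b)** Present n orthonormal vectors. A center at the origin shows that W\* ≤ n. Every unopened point pays 2. Thus 2(n − E N) ≤ αn. ∎

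## 7. Remarks

**Other metrics.** Sections 2–4 use only the triangle inequality. For α ≥ 45·2¹², Theorem 1 therefore holds in every metric space.

**A supplied lower bound.** Suppose a positive lower bound on W\* is given, as in the semi-online model of [LSS]. Use it as w\*, and initialize by opening only x₁ with weight 1. The proofs are unchanged, and Theorem 1(c) holds with this w\*. Knowledge of n is not needed.

**Cost measured from centroids.** One may instead ask only for cluster labels, and charge each final cluster its cost about its centroid. Theorem 1 still applies. Stream II also still gives a lower bound. Each new point x is orthogonal to all earlier points, so adding it to a nonempty cluster raises that cluster's cost by at least ‖x‖²/2. The argument of Section 6 then forces Ω(min{n, k(1+log_α γ)}) clusters. Our count is therefore optimal for this objective too when k ≥ 2 and γ ≥ (n/k)^{Ω(1)}. The threshold 2 is not claimed for this objective.

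**What is not optimized.** The absolute constants are large, and I do not claim that the growth of c_α as α approaches 2 is optimal.
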